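\documentclass[aps,prc,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\emix}{\eta_{\rm mix}}

\begin{document}

\title{Fluidity of hadronic matter in pp and heavy-ion collisions:
Two-sided bounds from the full Boltzmann collision operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Reynolds number ($Re$), Knudsen number ($Kn$) and Mach number ($Ma$) of the excluded volume hadron resonance gas have been estimated with a relaxation time approximation whose error is unknown. We replace this estimate by inequalities for the full linearized Boltzmann equation with constant isotropic cross sections. An identity of relativistic two-body kinematics gives an explicit upper bound on the shear viscosity $\eta$. We then prove that $\eta$ lies between $1/5$ and $3/5$ of an elementary sum over species, for every mass spectrum, temperature and set of chemical potentials. For a common cross section, the equation of state alone gives two-sided bounds, which fix $Re$ within a factor of about $1.8$ near the crossover. A system of pp size has $Kn\simeq0.6$ there, and more than half of an imposed shear stress survives for a time equal to its radius. We also obtain the scaling of all three numbers at the Hagedorn temperature, where the relation $Re\times Kn=Ma$ fails by an unbounded factor.
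\end{abstract}

\maketitle

\section{Introduction}

High-multiplicity proton+proton (pp) collisions show strangeness enhancement and collective correlations similar to those of heavy-ion collisions~\cite{ALICE,CMS}. Three dimensionless numbers help to decide whether such a small system is a fluid. The Knudsen number compares the mean free path with the system size, the Reynolds number compares inertia with viscosity, and the Mach number compares the flow velocity with the speed of sound. They are commonly linked by the von K\'arm\'an relation $Re\times Kn\sim Ma$, which has recently been proposed as the basis of a diagnostic for hydrodynamic simulations~\cite{KK}.

Scaria, Sahu, Singh, Sahoo and Alam~\cite{Scaria} estimated these numbers in the excluded volume hadron resonance gas (EVHRG) with a Hagedorn spectrum. They found $Kn\ll1$, $Ma\sim1$ and $Re\gg1$ at $T=150$--$170$ MeV, and argued that even a pp system may be close to equilibrium. Their viscosity rests on the relaxation time approximation (RTA). Another common estimate averages single-species viscosities over the composition~\cite{GHM,NNG}. Neither comes with an error bound.

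The most systematic calculations use the Chapman--Enskog expansion~\cite{CC,GLW}, which has been developed for relativistic mixtures of hadrons and of partons~\cite{Moroz,Wiranata,Ohanaka}. Each order of this expansion is a variational lower bound on $\eta$ and does not limit how much is missing. General methods for upper bounds go back to Ref.~\cite{JSW}. For relativistic media, $\eta$ has been bounded above in terms of the slowest non-hydrodynamic relaxation time~\cite{Gavassino}, which must then be found separately. Constructive estimates of that time exist for non-relativistic mixtures, with constants that depend on the mixture~\cite{BD}. We know of no earlier two-sided estimate whose accuracy is independent of the spectrum. This is what a gas with hundreds of species and an unbounded Hagedorn tail requires.

In this article we prove such an estimate, Eq.~(\ref{main}), and use it to bound $Re$. The upper bound follows the logic of Thomson's principle for electrical networks~\cite{DS}. The new ingredient is an explicit test flow that meets the constraints of this principle exactly, for arbitrary relativistic masses. The lower bound is the known first Chapman--Enskog approximation, which we estimate uniformly in the masses.

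Section~\ref{sec2} defines the model and derives the bounds. Section~\ref{sec3} compares them with known limits and applies them to $Kn$, $Re$ and $Ma$. Section~\ref{sec4} gives a summary and the limits of validity.

\section{Formalism}
\label{sec2}

\subsection{Thermodynamics of the excluded volume gas}

We use Boltzmann statistics and a common hard-core radius $r_h$, with eigenvolume $v_0=16\pi r_h^3/3$. Sums over species $i$ may include an integral over a mass spectrum. We assume only that the density and the thermal moments of the mass are finite. This holds for any finite list of hadrons, and for a Hagedorn spectrum below its limiting temperature $T_H$. No finite-size momentum cut-off is imposed.

Let $n_i$ be the densities and $n=\sum_in_i$. We write $\av{\cdot}_i$ for the average over the momentum $\bm p$ of species $i$ with weight $e^{-E/T}$. In $\av{\cdot}_{ij}$ there is a second, independent particle of species $j$, with momentum $\bm q$ and energy $E'$. An average without subscripts also runs over species, with weights $n_i/n$. The velocities are $\bm v=\bm p/E$ and $\bm v'=\bm q/E'$, and $\Delta\bm v=\bm v-\bm v'$. We define
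\begin{equation}
h_i=1+\frac{\av{E}_i}{T}=\frac{m_i}{T}\frac{K_3(m_i/T)}{K_2(m_i/T)},\qquad
h_{ij}=\frac{h_ih_j}{h_i+h_j},\qquad
h=1+\frac{\av E}{T},\qquad
C=\frac{\av{E^2}-\av E^2}{T^2}.
\end{equation}

Let $n^H$ be the density of the point-like gas and $W=v_0P/T$. The excluded volume prescription~\cite{Rischke,NNG,Scaria} is $P=e^{-W}Tn^H$ and $n_i=e^{-W}n_i^H/(1+e^{-W}v_0n^H)$. It leaves the composition unchanged and gives
\begin{equation}
We^W=v_0n^H,\qquad nv_0=\frac{W}{1+W},\qquad \varepsilon=n\av E,\qquad
w\equiv\varepsilon+P=nT(h+W).
\label{eos}
\end{equation}
At zero chemical potentials, $d\ln n^H/d\ln T=h-1$ and $d\av E/dT=C$. Equation~(\ref{eos}) then gives $d\ln n/d\ln T=(h-1)/(1+W)^2$. With $dP/dT=w/T$, the speed of sound is
\begin{equation}
c_s^2=\frac{h+W}{C+(h-1)^2/(1+W)^2}.
\label{cs}
\end{equation}
In this case $W$, $h$ and $C$ can be read off from $T$, $P$, $\varepsilon$ and $c_s$.

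\subsection{$Re$, $Kn$ and $Ma$ from the collision operator}

For a system of radius $R$, size $D=2R$ and flow velocity $U$, we follow Ref.~\cite{Scaria} and set
\begin{equation}
Kn=\frac{1}{\sqrt2\,n\sigma D},\qquad Re=\frac{UDw}{\eta},\qquad Ma=\frac{U}{c_s},
\qquad \sigma=4\pi r_h^2 .
\label{numbers}
\end{equation}
Reference~\cite{Scaria} evaluates $Re$ with $sT$ in place of $w$, where $s$ is the entropy density. The two agree at zero chemical potentials and otherwise differ by the known factor $sT/w$.

All species scatter elastically, and isotropically in the centre-of-mass frame. We allow the constant cross sections $\sigma_{ij}=\sigma_{ji}$ to depend on the pair, within fixed positive limits. The EVHRG has $\sigma_{ij}=\sigma$.

Consider a pair with total four-momentum $(\Pi^0,\bm\Pi)$ and invariant mass $z$. Let $\kappa$ be its centre-of-mass momentum and $\bm\omega$ the direction of that momentum. The phase space and the M{\o}ller velocity are
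\begin{equation}
\frac{d^3p}{E}\frac{d^3q}{E'}=\frac{\kappa}{z}\,d^4\Pi\,d\Omega_{\bm\omega},\qquad
v_M=\frac{z\kappa}{EE'}=\sqrt{|\Delta\bm v|^2-|\bm v\times\bm v'|^2}.
\label{measure}
\end{equation}
A collision keeps $\Pi$ fixed and redraws $\bm\omega$ uniformly. An overline will denote the average over $\bm\omega$ at fixed $\Pi$. For $f_i=f_i^0(1+\phi_i)$, put $\Phi=\phi_i(\bm p)+\phi_j(\bm q)$. The linearized collision operator and its quadratic form are
\begin{equation}
(L\phi)_i=\sum_j\sigma_{ij}\int\!\frac{d^3q}{(2\pi)^3}f_j^0\,v_M(\Phi-\overline\Phi),\qquad
(\phi,L\phi)=\frac12\sum_{ij}n_in_j\sigma_{ij}\av{v_M|\Phi-\overline\Phi|^2}_{ij}.
\label{form}
\end{equation}
Here $f_j^0$ includes the degeneracy, and $(\phi,\psi)=\sum_in_i\av{\phi_i:\psi_i}_i$, with all tensor indices contracted. The operator $L$ is bounded, self-adjoint and non-negative.

Let $[\bm a\bm b]$ be the symmetric traceless part of $\bm a\otimes\bm b$, so that
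\begin{equation}
|[\bm a\bm b]|^2=\tfrac12a^2b^2+\tfrac16(\bm a\cdot\bm b)^2\le\tfrac23a^2b^2 .
\label{norm}
\end{equation}
With $S=[\bm v\bm p]$, the viscosity to all Chapman--Enskog orders is $(S,L^{-1}S)/10T$~\cite{GLW}. By the spectral theorem,
\begin{equation}
10T\eta=\int_0^\infty dt\,(S,e^{-tL}S)=\sup_\phi\,\{2(S,\phi)-(\phi,L\phi)\}.
\label{var}
\end{equation}
We set $T=1$ in the rest of this section.

\subsection{Thermal moments and relative velocities}

Integration by parts gives $\av{v\psi}_i=\av{d\psi/dp+2\psi/p}_i$. The choices $\psi=p$, $pE$, $p^3$, $pE^2$ and $p^3E$ yield
\begin{equation}
\av{pv}_i=3,\qquad \av{p^2}_i=3h_i,\qquad \av{p^3v}_i=15h_i,\qquad \av{p^4}_i=15m_i^2+90h_i .
\label{mom1}
\end{equation}
The choices $\psi=p^2v$ and $p^4v$ yield $\av{p^2v^2}_i=\av{pv(5-v^2)}_i$ and $\av{p^4v^2}_i=\av{p^3v(7-v^2)}_i$. Hence
\begin{equation}
12\le\av{p^2v^2}_i\le15,\qquad \av{p^4v^2}_i\le105h_i,\qquad \av{p^2v}_i\le\sqrt{45h_i},
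\label{mom2}
\end{equation}
where the last step is the Cauchy--Schwarz inequality. Equations~(\ref{mom1}) and (\ref{mom2}) also hold for the whole mixture, with $h$ and $\av{m^2}$ in place of $h_i$ and $m_i^2$. In particular $\av{m^2}=\av{E^2}-3h=C+h^2-5h+1$.

Jensen's inequality gives $\av E_i=3+m_i^2\av{1/E}_i\ge3+m_i^2/\av E_i$. Therefore $h_i\ge4$ and $m_i^2\le h_i(h_i-4)$. Since $E$ and $v^2$ are both non-decreasing in $p$, we also have $\av E_i\av{v^2}_i\le\av{Ev^2}_i=3$. Together with $v\le1$, these facts imply
\begin{equation}
\av{p^4}_i\le\tfrac{45}{2}h_i^2,\qquad \av{v^2}_i\le4/h_i .
\label{mom3}
\end{equation}

We shall also use
\begin{equation}
v_M\le|\Delta\bm v|,\qquad v_M\le1-\bm v\cdot\bm v',\qquad |\Delta\bm v|^2\le(v+v')\,v_M .
\label{geom}
\end{equation}
The first is evident, and the second follows from $v_M^2=(1-\bm v\cdot\bm v')^2-(1-v^2)(1-v'^2)$. For the third, let $d$ be the distance from the origin to the line through $\bm v$ and $\bm v'$. Then $v_M=|\Delta\bm v|\sqrt{1-d^2}$, while
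$|\Delta\bm v|\le\sqrt{v^2-d^2}+\sqrt{v'^2-d^2}\le(v+v')\sqrt{1-d^2}$.

\subsection{Upper bound on the shear viscosity}

For constants $\alpha$ and $\alpha'$, define the test flow
\begin{equation}
Z=[\Delta\bm v\,(\alpha\bm p-\alpha'\bm q)].
\label{flow}
\end{equation}
It has two properties. The first follows from isotropy: the thermal average of $Z$ over $\bm q$ is $\alpha S(\bm p)$, and its average over $\bm p$ is $\alpha'S(\bm q)$.

The second is that $Z$ is orthogonal to every function of the total four-momentum. Let $E_*$ and $E_*'$ be the centre-of-mass energies and $\gamma=\Pi^0/z$. Split $\bm\omega$ into parts parallel and perpendicular to $\bm\Pi$. The boost from the centre-of-mass frame gives
\begin{equation}
\bm p=\frac{E_*}{z}\bm\Pi+\bm k,\quad \bm q=\frac{E_*'}{z}\bm\Pi-\bm k,\quad
\bm k=\kappa(\bm\omega_\perp+\gamma\bm\omega_\parallel),\quad
\bm g\equiv E'\bm p-E\bm q=z\kappa(\gamma\bm\omega_\perp+\bm\omega_\parallel).
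\label{boost}
\end{equation}
Since $\bm g=EE'\Delta\bm v$,
\begin{equation}
EE'Z=(\alpha+\alpha')[\bm g\bm k]+z^{-1}(\alpha E_*-\alpha'E_*')[\bm g\bm\Pi].
\label{G}
\end{equation}
The boost stretches $\bm k$ along $\bm\Pi$ and stretches $\bm g$ across $\bm\Pi$ by the same factor. As a result $\overline{\bm g\otimes\bm k}$ is $z\kappa^2\gamma/3$ times the unit matrix and has no traceless part. Also $\overline{\bm g}=0$. Thus $\overline{EE'Z}=0$. The thermal weight $e^{-\Pi^0}$ does not depend on $\bm\omega$, so Eq.~(\ref{measure}) gives
\begin{equation}
\av{Z:\overline\Phi}_{ij}=0\qquad\text{for every }\phi .
\label{orth}
\end{equation}

For the pair $(i,j)$ take $\alpha=\alpha_{ij}$ and $\alpha'=\alpha_{ji}$, subject to $\sum_jn_j\alpha_{ij}=1$ for each $i$. The two properties give
\begin{equation}
(S,\phi)=\frac12\sum_{ij}n_in_j\av{Z:\Phi}_{ij}=\frac12\sum_{ij}n_in_j\av{Z:(\Phi-\overline\Phi)}_{ij}.
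\end{equation}
Insert this in Eq.~(\ref{var}) and use $2Z:B-\sigma_{ij}v_M|B|^2\le|Z|^2/(\sigma_{ij}v_M)$ with $B=\Phi-\overline\Phi$. The unknown $\phi$ drops out, leaving
\begin{equation}
\eta\le\eta_+\equiv\inf_{\alpha}\frac1{20}\sum_{ij}\frac{n_in_j}{\sigma_{ij}}Y_{ij}(\alpha_{ij},\alpha_{ji}),\qquad
Y_{ij}(\alpha,\alpha')=\av{|Z|^2/v_M}_{ij}.
\label{upper}
\end{equation}

By Eqs.~(\ref{norm}) and (\ref{geom}), $|Z|^2/v_M\le\frac23(v+v')|\alpha\bm p-\alpha'\bm q|^2$. The term in $\bm p\cdot\bm q$ averages to zero, so
\begin{equation}
Y_{ij}\le\tfrac23\av{(v+v')(\alpha^2p^2+\alpha'^2q^2)}_{ij}.
\label{Ybound}
\end{equation}
Equations~(\ref{mom1})--(\ref{mom3}) and the Cauchy--Schwarz inequality give
\begin{equation}
\av{(v+v')p^2}_{ij}\le h_i\Big(\sqrt{45/h_i}+\sqrt{36/h_j}\Big)\le 9h_i/\sqrt{h_{ij}} .
\end{equation}
Hence $Y_{ij}\le6(\alpha^2h_i+\alpha'^2h_j)/\sqrt{h_{ij}}$. The admissible choice $\alpha_{ij}=\sigma_{ij}\sqrt{h_{ij}}/\Gamma_i$ now gives
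\begin{equation}
\eta_+\le\frac35\sum_i\frac{n_ih_i}{\Gamma_i},\qquad \Gamma_i=\sum_jn_j\sigma_{ij}\sqrt{h_{ij}} .
\label{up35}
\end{equation}

\subsection{Lower bound on the shear viscosity}

Take $\phi_i=c_i[\bm p\bm p]$ in Eq.~(\ref{var}). Equation~(\ref{mom1}) gives $\av{S:\phi_i}_i=10c_ih_i$, so
\begin{equation}
\eta\ge\eta_-\equiv\sup_c\Big\{2\sum_in_ic_ih_i-\frac1{20}\sum_{ij}n_in_j\sigma_{ij}X_{ij}(c_i,c_j)\Big\},\qquad
X_{ij}(c,c')=\av{v_M|\Phi-\overline\Phi|^2}_{ij},
\label{lower}
\end{equation}
with $\Phi=c[\bm p\bm p]+c'[\bm q\bm q]$. This is the first Chapman--Enskog approximation.

Among all functions of $\Pi$, the mean $\overline\Phi$ minimizes the mean square deviation from $\Phi$. For any constant $\theta$ we therefore have $X_{ij}\le\av{v_M|Q|^2}_{ij}$, where
\begin{equation}
Q=\Phi-\theta[\bm\Pi\bm\Pi]=A[\bm p\bm p]+A'[\bm q\bm q]-2\theta[\bm p\bm q],\qquad A=c-\theta,\quad A'=c'-\theta .
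\end{equation}
If $x$ is the cosine of the angle between $\bm p$ and $\bm q$, then
\begin{equation}
|Q|^2=\tfrac23(A^2p^4+A'^2q^4)+p^2q^2\big\{\theta^2(2+\tfrac23x^2)+2AA'(x^2-\tfrac13)\big\}-\tfrac83\theta x\,pq\,(Ap^2+A'q^2).
\label{Q2}
\end{equation}
Only the last term is odd in $x$, and it gives $\av{\bm v\cdot\bm v'|Q|^2}_{ij}=-40\theta(Ah_i+A'h_j)$. Using Eqs.~(\ref{mom1})--(\ref{mom3}) for the even terms, we obtain
\begin{align}
I_0&\equiv\av{|Q|^2}_{ij}\le15(A^2h_i^2+A'^2h_j^2)+20\theta^2h_ih_j,\label{I0}\\
I_2&\equiv\av{|\Delta\bm v|^2|Q|^2}_{ij}\le A^2h_i\Big(70+60\frac{h_i}{h_j}\Big)+A'^2h_j\Big(70+60\frac{h_j}{h_i}\Big)\nonumber\\
&\hspace{3.6cm}+100\theta^2(h_i+h_j)+80\theta(Ah_i+A'h_j).\label{I2}
\end{align}
Since $v_M\le|\Delta\bm v|$, we have $X_{ij}\le\sqrt{I_0I_2}$.

Put $u=h_i/(h_i+h_j)$ and $u'=1-u$, and choose $\theta=cu^2+c'u'^2$. Expanding the right-hand sides gives
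\begin{align}
I_0/h_{ij}&\le F_0(u)c^2h_i+F_0(u')c'^2h_j-(30+20uu')h_{ij}cc',& F_0(u)&=15+15u-10u^3,\\
I_2&\le F_2(u)c^2h_i+F_2(u')c'^2h_j-(60+180uu')h_{ij}cc',& F_2(u)&=70+60u+60u^2-90u^3.
\end{align}
On $[0,1]$, the maximum of $F_0$ is at $u=1/\sqrt2$ and is below $22.5$. The maximum of $F_2$ is at $u=(2+\sqrt{22})/9$ and is below $111$. Because $22.5\times111<50^2$,
\begin{equation}
X_{ij}(c,c')\le50\sqrt{h_{ij}}\,(c^2h_i+c'^2h_j)\qquad\text{for }c,c'\ge0 .
\end{equation}
The bracket in Eq.~(\ref{lower}) is then at least $\sum_in_ih_i(2c_i-5\Gamma_ic_i^2)$. Taking $c_i=1/(5\Gamma_i)$ gives
\begin{equation}
\eta_-\ge\frac15\sum_i\frac{n_ih_i}{\Gamma_i}.
\label{low15}
\end{equation}

\subsection{Bounds from the equation of state}

For $\sigma_{ij}=\sigma$, the spectrum can be eliminated in favour of $h$ and $C$. With $\alpha_{ij}=1/n$, Eqs.~(\ref{upper}) and (\ref{Ybound}) give $15\sigma\eta\le\av{p^2v}+3h\av v$. The Cauchy--Schwarz inequality gives $(h-4)^2=\av{m^2/E}^2\le\av{m^2}\av{1-v^2}$. Using either $v\le1$, or this relation and Eq.~(\ref{mom2}), we find
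\begin{equation}
\sigma\eta\le\min\Big\{\frac{2h}5,\ \frac{\sqrt{5h}+hv_+}5\Big\},\qquad
v_+^2=\frac{C+3h-15}{C+h^2-5h+1}.
\label{eosup}
\end{equation}
For a massless gas we set $v_+=1$.

With all $c_i$ equal, Eq.~(\ref{lower}) gives $\sigma\eta\ge20h^2/X$, where $X$ is the species average of $X_{ij}(1,1)$. We bound $X$ in two ways. For $\theta=1$, the species averages of Eqs.~(\ref{I0}) and (\ref{I2}) give $X^2\le20h^2\times200h$. For a common $\theta$, the inequality $v_M\le1-\bm v\cdot\bm v'$ and Eq.~(\ref{Q2}) give
\begin{equation}
X\le20\{N(1-\theta)^2+h^2\theta^2+4h\theta(1-\theta)\},\qquad N=\av{p^4}/15=C+h^2+h+1 .
\end{equation}
The minimum over $\theta$ is $20h^2(N-4)/(N+h^2-4h)$. Therefore
\begin{equation}
\sigma\eta\ge\max\Big\{\sqrt{\frac h{10}},\ 1+\frac{(h-2)^2}{C+h^2+h-3}\Big\}.
\label{eoslow}
\end{equation}

\subsection{Reduction to single integrals}

For a specified spectrum, $\eta_\pm$ can be evaluated without the estimates above. Let $y=\gamma^2-1$. Averaging over $\bm\omega$ with Eqs.~(\ref{norm}), (\ref{boost}) and (\ref{G}) gives
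\begin{align}
\overline{|\Phi-\overline\Phi|^2}&=\tfrac23(c+c')^2\kappa^4\big(1+\tfrac23y+\tfrac4{45}y^2\big)+\tfrac49(cE_*-c'E_*')^2\kappa^2y(5+2y),\\
z^{-2}\,\overline{|EE'Z|^2}&=\tfrac23(\alpha+\alpha')^2\kappa^4\big(1+y+\tfrac1{10}y^2\big)+\tfrac19(\alpha E_*-\alpha'E_*')^2\kappa^2y(5+3y).
\end{align}
The integral over $\bm\Pi$ at fixed $z$ follows from $\int_1^\infty d\gamma\,y^{l+1/2}e^{-z\gamma}=(2l+1)!!\,K_{l+1}(z)/z^{l+1}$. With $\mathcal N_i=m_i^2K_2(m_i)$ and $K_l=K_l(z)$,
\begin{align}
X_{ij}&=\int_{m_i+m_j}^\infty\frac{dz}{\mathcal N_i\mathcal N_j}\Big\{\tfrac23(c+c')^2\kappa^6\big(z^2K_1+2zK_2+\tfrac43K_3\big)+\tfrac{20}3(cE_*-c'E_*')^2\kappa^4(zK_2+2K_3)\Big\},\label{Xint}\\
Y_{ij}&=\int_{m_i+m_j}^\infty\frac{dz}{\mathcal N_i\mathcal N_j}\Big\{\tfrac23(\alpha+\alpha')^2\kappa^4\big(z^2K_1+3zK_2+\tfrac32K_3\big)+\tfrac53(\alpha E_*-\alpha'E_*')^2\kappa^2(zK_2+3K_3)\Big\}.\label{Yint}
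\end{align}
Equation~(\ref{Xint}) is a form of the known collision bracket for constant cross sections~\cite{GLW,Moroz}. Equation~(\ref{Yint}) is its counterpart for the upper bound.

\section{Results and discussion}
\label{sec3}

We now restore $T$. Equations~(\ref{up35}) and (\ref{low15}) give the main result,
\begin{equation}
\boxed{\ \frac15\emix\le\eta_-\le\eta\le\eta_+\le\frac35\emix,\qquad
\emix=T\sum_i\frac{n_ih_i}{\sum_jn_j\sigma_{ij}\sqrt{h_ih_j/(h_i+h_j)}}\ }
\label{main}
\end{equation}
The constants do not depend on the number of species, the masses, the cross sections, the temperature or the chemical potentials. The sum $\emix$ resembles Wilke's semi-empirical mixing rule for ordinary gases~\cite{Wilke}, but it is relativistic and has a proven error bound. Equation~(\ref{main}) also shows that all higher Chapman--Enskog orders together raise the first approximation by at most a factor of three.

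\begin{table}[h]
\caption{Shear viscosity of a single species. The converged values are from Refs.~\cite{CC,GLW}. The RTA uses the inverse of the mean collision rate as relaxation time.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Limit & Unit & RTA & $\eta_-$ & converged & $\eta_+$ & $\emix$\\ \hline
$m=0$ & $T/\sigma$ & $0.8$ & $1.2$ & $1.27$ & $1.55$ & $2\sqrt2$\\
$m\gg T$ & $\sqrt{mT}/\sigma$ & $\sqrt\pi/4\simeq0.443$ & $5\sqrt\pi/16\simeq0.554$ & $0.563$ & $16/(15\sqrt\pi)\simeq0.602$ & $\sqrt2$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab1} checks the bounds against the known one-component limits. In units $T=1$, these have $\sigma\eta_-=20h^2/X(1,1)$ and $\sigma\eta_+=Y(1,1)/20$. For $m=0$, Eqs.~(\ref{Xint}) and (\ref{Yint}) give $X=800/3$ and $Y=31$. For $m\gg1$ they give $X=64m^{3/2}/\sqrt\pi$ and $Y=64m^{1/2}/(3\sqrt\pi)$. The upper bound exceeds the converged value by $22\%$ and $7\%$, respectively. The RTA lies below the allowed interval in both limits.

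For mixtures, the error of the RTA has no bound. Add to a massless gas a number fraction $\xi=(T/m)^{3/4}$ of particles of mass $m\to\infty$, with a common $\sigma$. The heavy species has $\Gamma_i\le n\sigma(2+\xi\sqrt{h_i})\to2n\sigma$, and $h\simeq(m/T)^{1/4}$. Equation~(\ref{main}) gives $\sigma\eta/T\ge(1-o(1))h/10$, which diverges. Every collision rate is at least $(1-\xi)n\sigma$, so the RTA value $\sum_in_i\tau_i\av{p^2v^2}_i/15T$ stays below $T/[(1-\xi)\sigma]$. The composition average of Ref.~\cite{GHM} is proportional to $\av p/\sigma$ and also stays bounded. This example and the heavy one-component gas show that the powers $h$ and $\sqrt h$ in Eqs.~(\ref{eosup}) and (\ref{eoslow}) are both attained.

We turn to the EVHRG with $r_h=0.3$ fm, as in Ref.~\cite{Scaria}. By Eq.~(\ref{eos}), the Knudsen number depends on the spectrum and the chemical potentials only through the pressure,
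\begin{equation}
Kn=\frac{2\sqrt2}{3}\frac{r_h}{D}\Big(1+\frac{T}{v_0P}\Big).
\label{Kn}
\end{equation}
If $T\le170$ MeV and $P\le T^4$, a pp system with $R=1.5$ fm has $Kn\ge0.42$, whatever resonances are included. A finite-size momentum cut-off lowers $n^H$ and so raises $Kn$ further.

A more direct measure of equilibration is $\mathcal G(t)=(S,e^{-tL}S)/(S,S)$. This is the fraction of the shear stress left at time $t$ after a small, sudden, uniform strain of the static medium. In Eq.~(\ref{form}) with $\phi=S$, replace $\overline\Phi$ by zero and then $v_M$ by $1-\bm v\cdot\bm v'$. Neither step decreases the form, and all cross terms then vanish by isotropy. Hence $(S,LS)\le n\sigma(S,S)$, and Jensen's inequality for the spectral measure of $L$ bounds $\mathcal G$ from below. For a bound from above, use $e^{-\nu t}\le1/(e\nu t)$ for each relaxation rate $\nu$, Eq.~(\ref{var}), and $(S,S)=\frac23n\av{p^2v^2}\ge8nT^2$. The result is
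\begin{equation}
e^{-n\sigma t}\le\mathcal G(t)\le\frac{5\eta}{4e\,nT\,t}.
\label{decay}
\end{equation}
Under the conditions stated after Eq.~(\ref{Kn}), at least $43\%$ of the stress remains at $t=1.5$ fm/$c$. Elastic hadronic rescattering in this model therefore does not relax a pp system within a time $R/c$.

For the Reynolds number, Eqs.~(\ref{main}), (\ref{eosup}) and (\ref{eoslow}) give
\begin{equation}
\frac53\frac{UDw}{\emix}\le Re\le5\frac{UDw}{\emix},\qquad
\frac{5}{2\sqrt2}\frac{U}{Kn}\le Re\le\frac{UD\sigma w}{T}.
\label{Re}
\end{equation}
For $T\le170$ MeV, $w\le8T^4$ and $R\le10$ fm, this implies $Re<120$ at any flow velocity. That is far below the turbulence threshold of about $2000$ adopted in Ref.~\cite{Scaria}. The finding of laminar flow by that criterion thus holds for every spectrum in this range, without the RTA.

As an illustration, take $T=160$ MeV, zero chemical potentials, $P=0.8\,T^4$, $w=6\,T^4$ and $c_s^2=0.15$. These are round numbers of the size found on the lattice near the crossover~\cite{HotQCD}. Equations~(\ref{eos}) and (\ref{cs}) give $W\simeq0.193$, $h\simeq8.75$, $C\simeq17.4$ and $1/(n\sigma)\simeq2.47$ fm. By Eqs.~(\ref{eosup}) and (\ref{eoslow}), every spectrum that reproduces these inputs has
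\begin{equation}
1.45\le\sigma\eta/T\le2.64,\qquad 0.32\le\eta/s\le0.60 .
\end{equation}
Table~\ref{tab2} lists the consequences. The conditions $Kn\ll1$ and $Re\gg1$ are met at heavy-ion size but not at pp size. The allowed ranges of the surviving stress do not overlap, in contrast to the comparable degree of thermalization inferred in Ref.~\cite{Scaria}.

\begin{table}[h]
\caption{Dimensionless numbers for the illustrative state at $T=160$ MeV, with $U=0.5$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
System & $Kn$ & $Re$ & $Ma$ & $\mathcal G(R/c)$\\ \hline
pp, $R=1.5$ fm & $0.58$ & $2.0$--$3.8$ & $1.29$ & $\ge0.54$\\
Heavy ion, $R=10$ fm & $0.087$ & $13.7$--$24.9$ & $1.29$ & $\le0.30$
\end{tabular}
\end{ruledtabular}
\end{table}

We next examine the relation $Re\times Kn=Ma$ of Ref.~\cite{Scaria}, at zero chemical potentials. By Eq.~(\ref{numbers}), $Re\times Kn/Ma=(h+W)c_sT/(\sqrt2\sigma\eta)$. Equations~(\ref{mom1}) and (\ref{mom2}) show that the covariance of $E$ and $pv$ is $3T^2$ and that the variance of $pv$ is at most $6T^2$. Hence $C\ge3/2$. Apply $(1+b)^2\le(1+1/C)(C+b^2)$ with $b=(h-1)/(1+W)$ to Eq.~(\ref{cs}). This gives $c_s^2\le\frac53(1+W)^2/(h+W)$. With $\sqrt{h/10}\le\sigma\eta/T\le2h/5$, we obtain
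\begin{equation}
\frac{5}{2\sqrt2}\,c_s\le\frac{Re\times Kn}{Ma}\le\frac5{\sqrt3}(1+W)^{3/2}.
\label{karman}
\end{equation}
For the state of Table~\ref{tab2} the ratio lies between $0.93$ and $1.69$, so the relation is a fair guide there.

The lower limit in Eq.~(\ref{karman}) cannot be replaced by a positive constant, as the spectrum of Ref.~\cite{Scaria} itself shows. That spectrum is a finite list of hadrons plus a tail $\rho(m)\propto(m^2+m_0^2)^{-5/4}e^{m/T_H}$ for $m>M$. Let $\delta=1-T/T_H\to0^+$ and $\ell=\ln(1/\delta)$. We write $a\asymp b$ if $a/b$ stays between two positive constants.

In terms of $\zeta=m/T$, the tail has $dn^H\asymp e^{-\delta\zeta}d\zeta/\zeta$ and $h_i\asymp\zeta$. Therefore $n^H\asymp\ell$, and $\sum_in_i^Hh_i^a\asymp\delta^{-a}$ for each $a>0$. It follows that $h\asymp1/(\delta\ell)$ and $C\asymp1/(\delta^2\ell)$. Equation~(\ref{eos}) gives $W\asymp\ln\ell$, $nv_0\to1$ and $w\asymp1/(\delta\ell)$. Equation~(\ref{cs}) then gives $c_s^2\asymp\delta$.

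Since $\emix$ is unchanged by a common rescaling of the densities, we may evaluate it with $n_i^H$. From $h_{ij}\le h_j$ we get $\Gamma_i\lesssim\delta^{-1/2}$, and so $\emix\gtrsim\delta^{-1/2}$. The states with $1/\delta\le\zeta\le2/\delta$ have a density bounded away from zero, which gives $\Gamma_i\gtrsim\min(h_i,1/\delta)^{1/2}$. Hence $\emix\lesssim\sum_in_i^H(h_i^{1/2}+\delta^{1/2}h_i)\asymp\delta^{-1/2}$. The constants in Eq.~(\ref{main}) are uniform in the spectrum, so at fixed $U$ and $D$,
\begin{equation}
\eta\asymp\delta^{-1/2},\quad \frac\eta s\asymp\delta^{1/2}\ell,\quad
Kn\to\frac{2\sqrt2\,r_h}{3D},\quad Re\asymp\frac{\delta^{-1/2}}{\ell},\quad Ma\asymp\delta^{-1/2},\quad
\frac{Re\times Kn}{Ma}\asymp\frac1\ell .
\label{hagedorn}
\end{equation}
The viscosity diverges while $\eta/s$ vanishes, and the von K\'arm\'an ratio tends to zero. A vanishing speed of sound at $T_H$ is known for the point-like gas~\cite{Castorina}, and a low $\eta/s$ near $T_H$ has been seen in transport simulations~\cite{Rais}. Equation~(\ref{hagedorn}) gives the powers and logarithms for the present model. It is a statement about the model only, since the gas is no longer dilute in this limit.

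\section{Summary}
\label{sec4}

We have bounded the shear viscosity of a relativistic gas with constant isotropic cross sections from both sides, using the full linearized collision operator. Equation~(\ref{main}) fixes $\eta$, and hence $Re$, within a factor of three for every spectrum and thermodynamic state. The RTA and the composition average admit no such factor. For the EVHRG near the crossover, the equation of state alone narrows the factor to about $1.8$.

These bounds confirm the laminar flow found in Ref.~\cite{Scaria} and the fluid behaviour at heavy-ion size. They do not support the same degree of thermalization at pp size, where $Kn\simeq0.6$ and $Re$ lies between $2$ and $4$. The relation $Re\times Kn=Ma$ is replaced by Eq.~(\ref{karman}), and it fails logarithmically at the Hagedorn temperature.

The results concern the Boltzmann equation with classical statistics. The excluded volume enters through the densities and the equation of state, and Enskog corrections to transport are not included. Decays and other reactions that obey detailed balance add a non-negative term to Eq.~(\ref{form}). The upper bounds on $\eta$ and $\mathcal G$ and the lower bounds on $Re$ therefore remain valid in their presence, while the opposite bounds require the elastic model. The results do not constrain thermalization in an earlier partonic stage.

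\end{document}
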